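\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title[Effective diffusivity by Gaussian interpolation]
{The Gaussian free field as a stream function:\\
effective diffusivity by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chatzigeorgiou, Morfe, Otto and Wang
that a Brownian particle in the curl of the two-dimensional Gaussian free field
has mean-square displacement of order $t\sqrt{\ln t}$, with constants that tend
to one at small coupling. We switch off the Fourier modes of the drift, highest
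first, while raising the molecular diffusivity. Energy estimates and Gaussian
integration by parts show that the effective diffusivity is nearly constant
along this path. The argument needs no approximate corrector, no flux corrector
and no smallness of the coupling.
\end{abstract}

\maketitle

\section{Setting and main result}

This note concerns a diffusing particle carried by a random incompressible flow
in the plane. Let $J$ be the rotation by $90$ degrees. For $L\in[1,\infty]$, let
$b_L$ be the centered stationary Gaussian vector field with covariance
\begin{equation}\label{cov}
\E\, b_L(x)\otimes b_L(y)=\int_{L^{-1}\le|k|\le1}\frac{\dif k}{2\pi}\,
\cos(k\cdot(x-y))\,\frac{Jk\otimes Jk}{|k|^2}.
\end{equation}
Since $Jk\otimes Jk=|k|^2\mathrm{Id}-k\otimes k$, this is the ensemble of
\cite{CMOW}: the curl of the Gaussian free field, cut off in the ultra-violet at
scale $1$ and, if $L<\infty$, in the infra-red at scale $L$. Almost surely $b_L$
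is smooth, divergence-free and of at most linear growth. Hence, for
$\epsilon\in\R$ and an independent Brownian motion $W$, the equation
\begin{equation*}
\dif X^{(L)}_t=\epsilon b_L(X^{(L)}_t)\,\dif t+\sqrt2\,\dif W_t,
\qquad X^{(L)}_0=0,
\end{equation*}
has a unique global solution. The symbol $\E$ averages over all the randomness
present.

\begin{theorem}\label{t:main}
There is a universal constant $C$ such that for all $\epsilon\in\R$,
$L\in[1,\infty]$, $t\ge1$ and all unit vectors $\xi$,
\begin{equation}\label{main}
C_\epsilon^{-1}\le
\frac{\E(\xi\cdot X^{(L)}_t)^2}{2t\sqrt{1+\epsilon^2\ln\min\{L,\sqrt t\}}}
\le C_\epsilon,
\qquad\text{where}\quad C_\epsilon:=\exp\big(C(|\epsilon|+\epsilon^4)\big).
\end{equation}
In particular $C_\epsilon=1+O(|\epsilon|)$ as $\epsilon\to0$.
\end{theorem}

This contains both theorems of \cite{CMOW}. The case $L=\infty$ is
\cite[Theorem 1.1]{CMOW}. For $L<\infty$ the effective diffusivity is defined as
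$\lambda_L:=\lim_{t\to\infty}\E(\xi\cdot X_t^{(L)})^2/2t$, a limit whose
existence is classical \cite[Chapter 11]{KLO}. Letting $t\to\infty$ in
\eqref{main} gives \cite[Theorem 1.2]{CMOW}:
\begin{equation*}
C_\epsilon^{-2}\le\frac{\lambda_L^2}{1+\epsilon^2\ln L}\le C_\epsilon^2 .
\end{equation*}

Section \ref{s:rel} discusses earlier work and Section \ref{s:heur} explains the
idea; the proof uses neither. Section \ref{s:torus} introduces a
frequency-dependent diffusivity $D$ for a drift with finitely many modes.
Section \ref{s:error} estimates the effect of the highest modes on $D$, and
Section \ref{s:flow} integrates this estimate. Theorem \ref{t:main} is deduced
in Section \ref{s:proof}.

\section{Related work}\label{s:rel}

The law $t\sqrt{\ln t}$ was predicted by renormalization group arguments, see
\cite{FFQSS}. Working in Fock space and with the Laplace transform in time,
T\'oth and Valk\'o \cite{TV} proved superdiffusivity, and Cannizzaro,
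Haunschmid-Sibitz and Toninelli \cite{CHT} obtained the predicted law up to
powers of $\ln\ln t$. Chatzigeorgiou, Morfe, Otto and Wang \cite{CMOW} removed
these corrections. Armstrong, Bou-Rabee and Kuusi \cite{ABK} then proved a
quenched invariance principle, which also covers non-Gaussian fields and which
our method does not give.

The closest works are \cite{CMOW} and its streamlined version by Morfe, Otto and
Wagner \cite{MOW24,MOW25}, the simplest earlier proof known to us. Both add
modes at the infra-red end. They construct proxies for the corrector and the
flux corrector, by a recursion in \cite{CMOW} and by It\^o equations in the
scale in \cite{MOW24,MOW25}. They then bound second moments of both proxies, a
fourth moment of the first, and a residuum, and compare the proxy with the
solution of a parabolic equation. In \cite{CMOW} the lower bound for large
$\epsilon$ comes from a separate monotonicity argument. We instead remove modes
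at the ultra-violet end and work with the exact corrector. Every error is then
bounded by a multiple of the quantity we are computing, so a single differential
inequality gives both bounds for every $\epsilon$.

Several ingredients are borrowed. Trading the highest modes for extra
diffusivity is the renormalization scheme of the physics literature
\cite{FNS,FFQSS}, and the resulting rule for the squared diffusivity goes back
to Howells \cite{Ho} and Moffatt \cite{Mo}. Controlling such a flow by
differential inequalities is in the spirit of Polchinski \cite{Po}, and
differentiating a Gaussian expectation in the covariance is the usual
interpolation method. Lemma \ref{l:twoscale} is a two-scale expansion, a tool
that is also central in \cite{CMOW}. Lemma \ref{l:gauss} is modelled on the
photon number bounds that follow from the pull-through formula in quantum field
theory, as in \cite{BFS}. Lemma \ref{l:fejer} is the classical
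Taylor--Green--Kubo formula. All of these are proved below in the form needed.

\section{Heuristics: trading Fourier modes for diffusivity}\label{s:heur}

View the effective diffusivity $D$ as a function of the molecular diffusivity
$\nu$ and of the variance $v$ of the highest modes of the stream function, whose
wave number is $|k|$. The corrected slope $F=\xi+\nabla\phi$ should vary slowly
compared with these modes. They should therefore act on it as they act on a
constant slope, that is, as an extra diffusivity $v/\nu$. This suggests
\begin{equation*}
\partial_v\E D\approx\nu^{-1}\partial_\nu\E D ,
\end{equation*}
so that $\E D$ is nearly constant along $\dif\nu=-\dif v/\nu$. Once all modes are
gone, $D=\nu$ and $\nu^2=1+\epsilon^2\ln L$.

The relative error should be the P\'eclet number of the remaining drift $b$ at
scale $|k|^{-1}$, which is $|b|/(\nu|k|)\sim|\epsilon|/\nu$. The accumulated
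error in $\ln\E D$ is then of order
$\int_1^\infty\frac{|\epsilon|}{\nu}\frac{\dif\nu}{\nu}=|\epsilon|$, whatever
the number of scales. The one delicate point is that $b$ is unbounded and
correlated with $F$. It is settled by Lemma \ref{l:gauss}.

\section{The diffusivity $D$ on a torus and its derivatives}\label{s:torus}

Fix $n\in\mathbb N$ and a unit vector $\xi$. Until the end of Section
\ref{s:flow}, functions live on the torus $\R^2/(2\pi n\mathbb Z)^2$. We write
$\langle f,g\rangle$ for the spatial average of $f\cdot g$, \emph{without}
complex conjugation, and $\|f\|^2$ for the average of $|f|^2$. For $k$ in the
finite set $K:=\{k\in n^{-1}\mathbb Z^2:0<|k|\le1\}$ let
\begin{equation*}
\chi_k(x):=\cos(k\cdot x-\tfrac\pi4),\qquad
e_k:=-J\nabla\chi_k=\sin(k\cdot x-\tfrac\pi4)\,Jk .
\end{equation*}
The set $K$ splits into \emph{orbits} $O=\{\pm k,\pm Jk\}$. Pointwise in $x$,
\begin{equation}\label{modes}
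|e_k|\le|k|,\qquad\nabla\cdot e_k=0,\qquad-\Delta e_k=|k|^2e_k,\qquad
\sum_{l\in O}e_l\otimes e_l=|k|^2\,\mathrm{Id}.
\end{equation}

Given $\gamma\in\R^K$, $\nu\ge1$ and a frequency $\omega\in\R$, set
\begin{equation*}
b:=\sum_{k\in K}\gamma_ke_k,\qquad A:=i\omega-\nu\Delta-b\cdot\nabla .
\end{equation*}
Since $b$ is real and divergence-free,
$\re\langle\bar y,Ay\rangle=\nu\|\nabla y\|^2$. By Lax--Milgram, $A$ is thus
invertible on functions of mean zero, and
\begin{equation}\label{energy}
Ay=\nabla\cdot g\quad\Longrightarrow\quad\nu\|\nabla y\|\le\|g\| .
\end{equation}
We define the corrector $\phi$ (smooth, of mean zero), the corrected slope $F$
and the diffusivity $D$ by
\begin{equation}\label{def}
A\phi=\xi\cdot b,\qquad F:=\xi+\nabla\phi,\qquad
D:=\nu+\langle\xi\cdot b,\phi\rangle .
\end{equation}
A dagger marks the same objects for the drift $-b$. Note that $A^\dagger$ is the
transpose of $A$ for $\langle\cdot,\cdot\rangle$.

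We abbreviate $\partial_k:=\partial/\partial\gamma_k$. The operator $A$ is affine
in $(\nu,\gamma)$, and its inverse is bounded uniformly by \eqref{energy}. Hence
$\phi\in H^1$ depends smoothly on $(\nu,\gamma)$, with derivatives of at most
polynomial growth in $\gamma$. This justifies the operations on Gaussian
expectations below.

\begin{lemma}\label{l:basic}
For every $k\in K$,
\begin{gather}
\re D=\nu\|F\|^2=\nu\|F^\dagger\|^2,\label{reD}\\
\nu\|\nabla\partial_k\phi\|\le\|F\|,\qquad
\nu\|\nabla^2\phi\|=\nu\|\Delta\phi\|\le\|b\otimes F\|,\label{apriori}\\
\partial_\nu D=\langle F^\dagger,F\rangle,\qquad
\tfrac12\partial_k^2D=\langle e_k\cdot F^\dagger,\partial_k\phi\rangle .
\label{deriv}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:basic}]
Testing \eqref{def} with $\bar\phi$ gives
$\re D=\nu+\nu\|\nabla\phi\|^2=\nu\|F\|^2$. Since
$A^\dagger\phi^\dagger=-\xi\cdot b$, we have
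\begin{equation}\label{dual}
\langle\xi\cdot b,y\rangle=-\langle\phi^\dagger,Ay\rangle
\quad\text{for all }y .
\end{equation}
The choice $y=\phi$ shows that $D=D^\dagger$, which completes \eqref{reD}.

Differentiating the equation for $\phi$ gives
\begin{equation}\label{lin}
A\partial_\nu\phi=\Delta\phi,\qquad A\partial_k\phi=e_k\cdot F,\qquad
A\partial_k^2\phi=2e_k\cdot\nabla\partial_k\phi .
\end{equation}
Because $F$ and $F^\dagger$ are curl-free,
\begin{equation}\label{divform}
e_k\cdot F=\nabla\cdot(\chi_kJF),\qquad
e_k\cdot F^\dagger=\nabla\cdot(\chi_kJF^\dagger).
\end{equation}
So the first item in \eqref{apriori} follows from \eqref{energy}. For the second,
test $i\omega\phi-\nu\Delta\phi=b\cdot F$ with $-\Delta\bar\phi$ and take the
real part.

Finally, by \eqref{dual} and \eqref{lin},
\begin{align*}
\partial_\nu D&=1+\langle\xi\cdot b,\partial_\nu\phi\rangle
=1-\langle\phi^\dagger,\Delta\phi\rangle=\langle F^\dagger,F\rangle,\\
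\tfrac12\partial_k^2D&=\langle\xi\cdot e_k,\partial_k\phi\rangle
+\tfrac12\langle\xi\cdot b,\partial_k^2\phi\rangle
=\langle\xi\cdot e_k,\partial_k\phi\rangle
-\langle\phi^\dagger,e_k\cdot\nabla\partial_k\phi\rangle
=\langle e_k\cdot F^\dagger,\partial_k\phi\rangle .\qedhere
\end{align*}
\end{proof}

\section{Estimate of the error for one orbit}\label{s:error}

The first lemma is deterministic. It compares the two derivatives in
\eqref{deriv}.

\begin{lemma}\label{l:twoscale}
Let $O$ be the orbit of $k$ and $m:=i\omega+\nu|k|^2$. Then
\begin{equation}\label{twoscale}
\Big|\frac12\sum_{l\in O}\partial_l^2D-\frac{|k|^2}{m}\,\partial_\nu D\Big|
\le\frac{16|k|}{\nu|m|}\,\|F\|\,\|b\otimes F\| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:twoscale}]
We approximate $\partial_k\phi$ by $w/m$, where $w:=e_k\cdot F$. By Leibniz' rule
and \eqref{modes},
\begin{equation*}
(|k|^2+\Delta)w=2\nabla e_k:\nabla^2\phi+e_k\cdot\nabla\Delta\phi
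=\nabla\cdot\big(2(\nabla^2\phi)e_k-(\Delta\phi)e_k\big).
\end{equation*}
Since $A\partial_k\phi=w$, this gives
\begin{equation*}
A(m\partial_k\phi-w)=\nu(|k|^2+\Delta)w+b\cdot\nabla w
=\nabla\cdot\big(2\nu(\nabla^2\phi)e_k-\nu(\Delta\phi)e_k+wb\big).
\end{equation*}
By \eqref{energy} and the second item in \eqref{apriori},
\begin{equation*}
\nu\|\nabla(m\partial_k\phi-w)\|\le4|k|\,\|b\otimes F\| .
\end{equation*}
We pair $m\partial_k\phi-w$ with $e_k\cdot F^\dagger$ and integrate by parts
using \eqref{divform}. In view of \eqref{deriv} and $\|F^\dagger\|=\|F\|$, the
result is
\begin{equation*}
\Big|\frac m2\,\partial_k^2D-\langle e_k\cdot F^\dagger,e_k\cdot F\rangle\Big|
\le\frac{4|k|}{\nu}\|F\|\,\|b\otimes F\| .
\end{equation*}
Now sum over the four elements of $O$. By \eqref{modes} and \eqref{deriv}, the
brackets add up to $|k|^2\langle F^\dagger,F\rangle=|k|^2\partial_\nu D$.
\end{proof}

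From now on the $\gamma_k$ are independent centered Gaussians. We assume that
their variances $v_k\ge0$ are constant on orbits and that, for some
$\kappa\ge0$, each octave carries variance at most $\kappa^2$:
\begin{equation}\label{octave}
\sum_{r/2<|k|\le r}v_k\le\kappa^2\quad\text{for all }r>0 .
\end{equation}
The second lemma says that in $\E\|b\otimes F\|^2$ we may replace $b$ by its
typical size. The reason is that, by \eqref{apriori}, $F$ responds only mildly
to each mode.

\begin{lemma}\label{l:gauss}
If $v_k=0$ for $|k|>\Lambda$, then
\begin{equation}\label{gauss}
\big(\E\|b\otimes F\|^2\big)^{\frac12}
\le4(\kappa+\kappa^2)\Lambda\,\big(\E\|F\|^2\big)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:gauss}]
Let $N^2:=\E\|b\otimes F\|^2<\infty$ and $M^2:=\E\|F\|^2$. We have
$\|b\otimes F\|^2=\sum_k\gamma_k\langle e_k\cdot b,|F|^2\rangle$. Gaussian
integration by parts, $\E\gamma_kf=v_k\E\partial_kf$, followed by the first item
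in \eqref{apriori} and $\nu\ge1$, yields
\begin{align*}
N^2&=\sum_kv_k\,\E\Big(\langle|e_k|^2,|F|^2\rangle
+2\re\big\langle(e_k\cdot b)\bar F,\nabla\partial_k\phi\big\rangle\Big)
\le\sum_kv_k\big(|k|^2M^2+2|k|NM\big).
\end{align*}
Summing \eqref{octave} over octaves gives $\sum_kv_k|k|\le2\kappa^2\Lambda$.
Hence $N^2\le2\kappa^2\Lambda^2M^2+4\kappa^2\Lambda NM$, which implies
$N\le(\sqrt2\kappa+4\kappa^2)\Lambda M$.
\end{proof}

\section{Estimate of the averaged diffusivity}\label{s:flow}

\begin{proposition}\label{p:flow}
Assume \eqref{octave}, and let $\nu=1$ and $\omega\ne0$. Then, with a universal
constant $C$,
\begin{equation}\label{flow}
\Big|\ln\frac{\E\re D}{\nu_\omega}\Big|\le C(\kappa+\kappa^4),
\qquad\text{where}\quad
\nu_\omega^2:=1+\frac12\sum_{|k|^2>|\omega|}v_k .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:flow}]
List the orbits in order of non-increasing $|k|$. We lower their variances
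continuously to zero, one orbit after the other; this preserves \eqref{octave}.
Meanwhile we increase $\nu$ from $1$ as specified below, and we monitor
\begin{equation*}
\Phi:=\E\re D=\nu\,\E\|F\|^2>0 .
\end{equation*}

Let $O$ be the orbit currently being removed, $k\in O$, and $v$ its current
variance. The Gaussian density solves the heat equation, so
$\partial_v\E D=\frac12\sum_{l\in O}\E\partial_l^2D$. No mode higher than $|k|$
is left, so Lemma \ref{l:gauss} applies with $\Lambda=|k|$. Set
$\delta:=64(\kappa+\kappa^2)$. Taking the expectation of \eqref{twoscale} and
using the Cauchy--Schwarz inequality and \eqref{gauss}, we get the first of the
bounds
\begin{equation}\label{pde}
\Big|\partial_v\E D-\frac{|k|^2}{m}\,\partial_\nu\E D\Big|
\le\frac{\delta|k|^2}{\nu^2|m|}\,\Phi,
\qquad|\partial_\nu\E D|\le\frac\Phi\nu\le\Phi .
\end{equation}
The second follows from \eqref{deriv} and \eqref{reD}.

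If $|k|^2>|\omega|$, we let $\nu$ vary according to $\dif\nu=-\dif v/\nu$. Since
$|m|\ge\nu|k|^2$ and
$\big|\frac{|k|^2}{m}-\frac1\nu\big|=\frac{|\omega|}{\nu|m|}
\le\frac{|\omega|}{|k|^2}$, the bounds \eqref{pde} give, along the path,
\begin{equation*}
\Big|\frac{\dif\ln\Phi}{\dif v}\Big|\le\frac{|\omega|}{|k|^2}+\frac{\delta}{\nu^3}.
\end{equation*}
If $|k|^2\le|\omega|$, we keep $\nu$ fixed. Since $|m|\ge|\omega|$, the bounds
\eqref{pde} give
\begin{equation*}
\Big|\frac{\dif\ln\Phi}{\dif v}\Big|\le(1+\delta)\frac{|k|^2}{|\omega|}.
\end{equation*}

Each orbit of the first kind has four elements and raises $\nu^2$ by $2v_k$. So
the path ends with $b=0$ and $\Phi=\nu=\nu_\omega$. On the orbits of the first
kind we have $|\dif v|/\nu^3=\dif\nu/\nu^2$. Hence the total change of $\ln\Phi$
is at most
\begin{equation*}
\delta\int_1^\infty\frac{\dif\nu}{\nu^2}
+(1+\delta)\sum_kv_k\min\Big\{\frac{|\omega|}{|k|^2},\frac{|k|^2}{|\omega|}\Big\}
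\le\delta+3(1+\delta)\kappa^2 .
\end{equation*}
In the last step we applied \eqref{octave} with $r=2^j|\omega|^{1/2}$,
$j\in\mathbb Z$, and summed two geometric series.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

It remains to pass from frequency to time, and from the torus to the plane. We
write $D(\omega)$ for $D$ at $\nu=1$. Let
$\rho(\theta):=\frac{1-\cos\theta}{\pi\theta^2}$ be Fej\'er's probability
density, which satisfies $\int\rho(\theta)\cos(\theta r)\,\dif\theta=(1-|r|)_+$.

\begin{lemma}\label{l:fejer}
Fix $\gamma$. Let $X$ solve $\dif X_t=b(X_t)\dif t+\sqrt2\,\dif W_t$ in $\R^2$,
with $X_0$ independent of $W$ and uniform in the period cell $Q$. Then
$Y_t:=\xi\cdot(X_t-X_0)$ satisfies
\begin{equation}\label{fejer}
\frac{\E Y_t^2}{2t}=\int_\R\rho(\theta)\re D(\theta/t)\,\dif\theta .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:fejer}]
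Let $f:=\xi\cdot b$, let $P_s$ be the semigroup of $X$, and set
$c(s):=\langle f,P_sf\rangle$. As $f$ has mean zero, $c$ decays exponentially,
and $D(\omega)=1+\int_0^\infty e^{-i\omega s}c(s)\,\dif s$. So the right-hand
side of \eqref{fejer} equals $1+\int_0^t(1-s/t)c(s)\,\dif s$. By It\^o's formula,
$\frac{\dif}{\dif t}\E Y_t^2=2+2\E Y_tf(X_t)$. It therefore suffices to show
that $\E Y_tf(X_t)=\int_0^tc(s)\,\dif s$.

Since $\nabla\cdot b=0$, the transition densities in $\R^2$ for the drifts
$\pm b$ satisfy $p_t(x,y)=p_t^\dagger(y,x)$. Using periodicity to exchange the
roles of $Q$ and $\R^2$, we obtain
\begin{align*}
\E Y_tf(X_t)
&=\frac1{|Q|}\int_Q\dif x\int_{\R^2}\dif y\;p_t(x,y)\,\xi\cdot(y-x)f(y)\\
&=-\frac1{|Q|}\int_Q\dif y\,f(y)\int_{\R^2}\dif x\;p^\dagger_t(y,x)\,\xi\cdot(x-y).
\end{align*}
The inner integral is the mean displacement under the drift $-b$, namely
$-\int_0^tP_s^\dagger f(y)\,\dif s$. Since $\langle f,P_s^\dagger f\rangle=c(s)$,
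the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We choose
\begin{equation*}
v_k:=\frac{\epsilon^2}{\pi n^2|k|^2}\,I(|k|\ge L^{-1})
\end{equation*}
and call the resulting drift $b^n$. The annulus $r/2<|k|\le r$ contains no point
of $K$ if $nr<1$, and at most $9n^2r^2$ points otherwise. Thus \eqref{octave}
holds with $\kappa=4|\epsilon|$ for all $n$ and $L$. Pairing $k$ with $-k$ shows
that $b^n$ is stationary, with
\begin{equation}\label{covn}
\E\,b^n(x)\otimes b^n(y)=\frac12\sum_{k\in K}v_k\cos(k\cdot(x-y))\,Jk\otimes Jk .
\end{equation}
Let $X^n$ be the diffusion with drift $b^n$ started at the origin. By
stationarity, the annealed law of its displacement is unchanged if we start it
uniformly in $Q$ instead. We average \eqref{fejer} over $\gamma$ and apply
Proposition \ref{p:flow} to get
\begin{equation}\label{finite}
\frac{\E(\xi\cdot X^n_t)^2}{2t}
=e^{O(|\epsilon|+\epsilon^4)}\int_\R\rho(\theta)\,\nu_{\theta/t}\,\dif\theta .
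\end{equation}
Here and below the constant in $O(\cdot)$ is universal.

We now let $n\to\infty$ at fixed $t$, starting with the left-hand side. The sum
\eqref{covn} is a Riemann sum for $\epsilon^2$ times \eqref{cov}. Since
$|k|\le1$, all spatial derivatives of $b^n$ have variances bounded uniformly in
$n$. By Sobolev's embedding, $b^n$ therefore converges in law to $\epsilon b_L$
in $C^1_{\mathrm{loc}}$. By Skorokhod's theorem we may assume that the
convergence is almost sure, and we drive all the diffusions by the same $W$.
Gronwall's lemma, applied in a ball that contains the limiting path up to time
$t$, gives $X^n_t\to X^{(L)}_t$ almost surely. Moreover, the uniform measure on
the torus is invariant, so that $\E|b^n(X^n_s)|^4=\E|b^n(0)|^4$. Hence
$\E|X^n_t|^4$ is bounded uniformly in $n$, and the second moments converge.

On the right-hand side, again by convergence of Riemann sums,
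\begin{equation*}
\nu_\omega^2\;\longrightarrow\;
\lambda(\omega)^2:=1+\epsilon^2\ln_+\min\{L,|\omega|^{-1/2}\}.
\end{equation*}
By \eqref{octave} we have $\nu_\omega^2\le1+\kappa^2(1+|\log_2|\omega||)$, so
dominated convergence applies. Thus \eqref{finite} turns into
\begin{equation*}
\frac{\E(\xi\cdot X^{(L)}_t)^2}{2t}
=e^{O(|\epsilon|+\epsilon^4)}\int_\R\rho(\theta)\,\lambda(\theta/t)\,\dif\theta .
\end{equation*}

Finally, $\lambda\ge1$ and
$|\lambda(\theta/t)^2-\lambda(1/t)^2|\le\epsilon^2|\ln|\theta||$. So the ratio
$\lambda(\theta/t)/\lambda(1/t)$ lies between $1/q(\theta)$ and
$q(\theta):=1+\epsilon^2|\ln|\theta||$. We have $\int\rho q=1+O(\epsilon^2)$,
and $\int\rho/q\ge(\int\rho q)^{-1}$ by Jensen's inequality. Therefore
\begin{equation*}
\int_\R\rho(\theta)\,\lambda(\theta/t)\,\dif\theta=e^{O(\epsilon^2)}\lambda(1/t).
\end{equation*}
For $t\ge1$ we have $\lambda(1/t)^2=1+\epsilon^2\ln\min\{L,\sqrt t\}$, and
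\eqref{main} follows.
\end{proof}

\end{document}
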